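\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{term}[thm]{Terminology}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Sq}{\mathbb{S}\mathbf{q}}
\newcommand{\Sup}{\mathbf{Sup}}
\newcommand{\dpf}{{\pitchfork\mskip-9.7mu\pitchfork}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Smallness in the small object argument]{The double-categorical small object argument under weaker smallness hypotheses}
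\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Berg, Bourke and Seip proved that a small double category of morphisms cofibrantly generates an algebraic weak factorisation system if its objects are small, either absolutely or relative to a proper co-well-powered factorisation system. We give a new construction, which needs smallness only for domains of generators and only along a restricted class of maps, and which is constructive in both cases. Over a proper co-well-powered factorisation system it converges whenever the algebraic weak factorisation system exists. We also settle whether the hypothesis of Quillen's small object argument is enough: it is for every set of morphisms, but not for categories of morphisms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $I$ be a set of morphisms in a cocomplete category $\C$. Quillen's small object argument \cite{Quillen} factors a map $f\colon X\to Y$ by attaching a cell for each lifting problem, and repeating:
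\[
X=Q_0\longrightarrow Q_1\longrightarrow Q_2\longrightarrow\cdots\longrightarrow Q_\alpha\longrightarrow Y.
\]
In its standard form \cite[Theorem 2.1.14]{Hovey} it asks only that the \emph{domains} of the maps in $I$ be small \emph{relative to relative $I$-cell complexes}. We call this \emph{Quillen's hypothesis}. It is part of the definition of a cofibrantly generated model category.

Garner \cite{Garner} refined the argument so that it produces an algebraic weak factorisation system (awfs) \cite{GT}, and allowed the generators to form a category. Bourke and Garner \cite{BG} allowed them to form a double category, over a locally presentable base. For a general cocomplete locally small base, Van den Berg, Bourke and Seip \cite[Theorem 18]{BBS} proved that a small double category $U\colon\J\to\Sq(\C)$ generates an awfs if there is a limit ordinal $\alpha$ such that either
\begin{enumerate}
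\item[(a)] every object $UA$ is $\alpha$-small; or
\item[(b)] every object $UA$ is $(\alpha,M)$-small, for a proper co-well-powered factorisation system $(E,M)$.
\end{enumerate}
Their proof is constructive in case (a) with $\alpha=\omega$, and they name two obstacles to going further. The first is the case distinction between successor and limit ordinals. Van den Berg \cite{vdB} has since removed it, making all of case (a) constructive. The second is a lemma of Koubek and Reiterman \cite{KR}, on which case (b) depends and for which they had no constructive proof.

This leaves two questions. Is case (b) constructively valid? And how close can the hypotheses be brought to Quillen's? We answer both.

Our main result, Theorem \ref{thm:main}, has a single hypothesis which covers (a) and (b). It asks for smallness only of domains, and only along those $M$-maps which can be built from the generators and from $E$. Properness is weakened to the requirement that $E$-maps be epimorphisms. The proof is constructive, and reaches the free algebra at the very stage $\alpha$ named in the hypothesis.

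The idea is to avoid the lemma of Koubek and Reiterman altogether. At each stage of the construction we pass to the furthest $E$-quotient through which the comparison maps to all algebras factor. All later connecting maps then lie in $M$, so that smallness applies directly. The price is impredicativity: this step quantifies over the class of algebras.

The strongest statement one might hope for is that Quillen's hypothesis always suffices. We prove that it does for \emph{sets} of morphisms (Theorem \ref{thm:sets}). In particular, both weak factorisation systems of any cofibrantly generated model category underlie awfs with the same generators. For double categories it suffices once the codiagonals of the generators are admitted as cells (Corollary \ref{cor:cells}). Without them the statement is false, even for a generating category with two objects and one non-identity arrow (Theorem \ref{thm:counter1}). Co-well-poweredness cannot be dropped from (b) either (Theorem \ref{thm:counter2}). Finally, over a proper co-well-powered factorisation system no other method can succeed where ours fails: the construction converges \emph{if and only if} the awfs exists (Theorem \ref{thm:converse}).

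\subsection{Related work}

The closest results are those of \cite{BBS} and \cite[Theorem 6.2]{vdB}; the latter is predicative, which ours is not. Cavallo and Sattler \cite{CS} prove an existence theorem for categories of morphisms, with smallness taken relative to a class of maps with which the generators must be compatible. They do not assume cocompleteness, and we do not subsume their result. For sets of generators whose cell complexes are monomorphisms, the free algebra can be built without quotients \cite{Nikolaus,Riehl}. That codomains play no role for free algebraic injectives is visible in the existence proof in \cite{BourkeEq}. Swan \cite{Swan} obtained a constructive small object argument from the weak choice axiom WISC.

Several of our tools are borrowed. Partial algebras were used to build free algebras in \cite{KR}; see also \cite{Kelly}. Recursion over a directed well-founded relation, and its use with WISC, come from Pitts and Steenkamp \cite{PS}. Cointersections of quotients are a standard way to build reflections \cite{FK}, and codiagonals were used to force uniqueness of fillers by Bousfield \cite{Bousfield}. The proof of Theorem \ref{thm:sets} adapts the familiar argument that turns a cone over the identity functor into an initial object \cite[\S X.1]{ML}. Lemma \ref{lem:sup} is the Burali-Forti argument as it appears in algebraic set theory \cite{JM}.

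\subsection{Contents}

Section \ref{sect:prelim} fixes notation and size assumptions. In Section \ref{sect:approx} we construct a diagram of approximations to the free algebra. Section \ref{sect:double} contains the main theorem, its converse and a constructive application to topological spaces. Section \ref{sect:quillen} treats Quillen's hypothesis and gives the counterexamples.

\section{Preliminaries}\label{sect:prelim}

Throughout, $\C$ is a locally small category with chosen small colimits. By \emph{constructive} we mean valid in the intuitionistic set theory IZF, which has power sets, Collection and full Separation, but neither excluded middle nor choice. Section \ref{sect:approx} and the results marked ``Constructive'' are of this kind. Elsewhere we reason classically.

\subsection{Cofibrantly generated algebraic weak factorisation systems}

Let $U\colon\J\to\Sq(\C)$ be a double functor from a small double category to the double category of commutative squares in $\C$. For a square $r\colon i\to j$ between vertical arrows of $\J$, we write $r_0$ and $r_1$ for the top and bottom of its image under $U$.

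A \emph{problem} for a map $g\colon Z\to Y$ is a triple $(j,a,b)$, where $j$ is a vertical arrow and the square below commutes. A \emph{solution} is a quadruple $(j,a,b,d)$ in which $d$ is a diagonal filler.
\[
\xymatrix{UA\ar[d]_{Uj}\ar[r]^a & Z\ar[d]^g\\ UB\ar[r]_b\ar@{-->}[ur]|d & Y}
\]
An \emph{algebra} is a map $g$ together with a filler $\phi_j(a,b)$ for each problem, such that
\begin{align}
\phi_i(ar_0,br_1)&=\phi_j(a,b)\,r_1 &&\text{for each square } r\colon i\to j,\label{eq:hor}\\
\phi_{j\circ i}(a,b)&=\phi_j\big(\phi_i(a,b\circ Uj),\,b\big)&&\text{for each composable pair } i,j.\label{eq:ver}
\end{align}
Morphisms of algebras are commutative squares preserving the chosen fillers. This gives a category $\J^\dpf_1$ with a forgetful functor $V\colon\J^\dpf_1\to\C^\two$. We need only one fact about awfs. It is also the basis of the constructive results in \cite{BBS,vdB}.

\begin{thm}[Proposition 13 of \cite{BourkeOrth}]\label{thm:criterion}
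The awfs cofibrantly generated by $\J$ exists if and only if $V$ has a left adjoint.
\end{thm}

In that case the free algebra on $f$ is the right factor of $f$, and so has the same codomain as $f$.

A small category of morphisms $\mathcal J\to\C^\two$ is regarded as a double category in the following way. Its category of objects is $\mathcal J+\mathcal J$, with one copy for domains and one for codomains. Its vertical arrows and squares are the objects and arrows of $\mathcal J$, together with the vertical identities. An algebra is then just a choice of fillers against $\mathcal J$ satisfying \eqref{eq:hor}. A set of morphisms is a discrete category of morphisms.

\subsection{Classes of morphisms and size assumptions}

We call a class $K$ of morphisms \emph{closed} if it contains the isomorphisms and is closed under composition and under small colimits in $\C^\two$. The class of all morphisms is closed, and so is the left class of any orthogonal factorisation system. For $k\colon A\to B$ we write $\nabla k\colon B+_AB\to B$ for the codiagonal.

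\begin{lemma}\label{lem:closed}
A closed class $K$ is stable under coproducts, pushouts and codiagonals. The maps in $K$ with domain $X$ are closed under small colimits in $X/\C$. If $k$ and $hk$ lie in $K$, then so does $h$.
\end{lemma}
\begin{proof}
Each of these is a colimit in $\C^\two$. Let $k\colon A\to B$. Its pushout along $A\to W$ is the colimit of $k\leftarrow 1_A\to1_W$. Its codiagonal is the colimit of $1_B\leftarrow k\to1_B$, and $h$ is the colimit of $1_B\leftarrow k\to hk$. A colimit in $X/\C$ is the colimit in $\C^\two$ of the same diagram with an initial vertex $1_X$ adjoined.
\end{proof}

\begin{term}(\emph{Factorisation systems.})
We call an orthogonal factorisation system $(E,M)$ \emph{co-well-powered} if $E$ consists of epimorphisms and each object $W$ comes with a set $Q(W)$ of $E$-maps out of $W$ which represents every such map up to isomorphism. It is \emph{proper} if, in addition, $M$ consists of monomorphisms. The system (isomorphisms, all maps) is always co-well-powered.
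\end{term}

\begin{term}(\emph{Size assumptions.})
Following \cite{PS}, a \emph{size} is an inhabited set $\kappa$ with a transitive well-founded relation $<$ in which any two elements have a strict upper bound. Limit ordinals are sizes, as are the inhabited constructive limit ordinals of \cite{vdB}. A \emph{$\kappa$-diagram} consists of objects $W_n$ for $n\in\kappa$ and maps $w_{mn}\colon W_m\to W_n$ for $m<n$, with $w_{mn}w_{km}=w_{kn}$. Given a class $N$ of morphisms, an object $A$ is \emph{$(\kappa,N)$-small} if $\C(A,-)$ preserves the colimit of each $\kappa$-diagram whose connecting maps lie in $N$. It is \emph{$\kappa$-small} if this holds with $N$ the class of all maps.

As in \cite{Hovey}, we say that $A$ is \emph{small relative to $N$} if, for all limit ordinals $\alpha$ of sufficiently large cofinality, $\C(A,-)$ preserves the colimit of each continuous $\alpha$-chain whose successor maps lie in $N$.
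\end{term}

\section{Approximations to the free algebra}\label{sect:approx}

Fix $U\colon\J\to\Sq(\C)$, a co-well-powered factorisation system $(E,M)$ and a map $f\colon X\to Y$. Let $\A$ be the comma category $f\downarrow V$. An object $t$ of $\A$ is an algebra $(g_t\colon Z_t\to Y_t,\phi^t)$ together with a square $(u_t,v_t)\colon f\to g_t$. We are looking for an initial object of $\A$.

\subsection{Partial algebras}

\begin{defi}
A \emph{partial algebra} $W$ is a factorisation $X\xrightarrow{l}W\xrightarrow{p}Y$ of $f$ together with a set $R$ of solutions to problems for $p$. A \emph{morphism} $w\colon W\to W'$ is a map under $X$ and over $Y$ such that $(j,wa,b,wd)\in R'$ whenever $(j,a,b,d)\in R$.

An \emph{interpretation} of $W$ in $t\in\A$ is a map $c\colon W\to Z_t$ with $cl=u_t$ and $g_tc=v_tp$, such that
\begin{equation}\label{eq:interp}
cd=\phi^t_j(ca,v_tb)\qquad\text{for all }(j,a,b,d)\in R.
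\end{equation}
We call $W$ an \emph{approximation} if it has exactly one interpretation in each $t\in\A$. We denote this interpretation by $c_t$, or by $c_t^W$.
\end{defi}

The set $R$ may contain no solution to a given problem, or several. By uniqueness of interpretations we have
\begin{equation}\label{eq:natural}
c^{W'}_t\,w=c^W_t\qquad\text{and}\qquad h_0\,c_t=c_{t'}
\end{equation}
for each morphism of approximations $w\colon W\to W'$ and each morphism $(h_0,h_1)\colon t\to t'$ of $\A$. Note also that $p$ is one of the maps $c_t$: take for $t$ the identity $1_Y$, with its unique algebra structure, and the square $(f,1_Y)$.

\begin{lemma}\label{lem:ops}
Each of the following is an approximation.
\begin{enumerate}
\item The colimit in $X/\C$ of a small diagram of approximations, with $R$ the union of the images of their sets of solutions. In particular, $X$ itself with $R$ empty.
\item For an approximation $W$, the pushout $W^+$ obtained by attaching a copy of $Uj$ along $a$ for every problem $(j,a,b)$. Its set of solutions consists of the image of $R$ and the solutions given by the new cells.
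\item An approximation $W$ with further solutions added to $R$, provided that they satisfy the equation in \eqref{eq:interp} for every $c_t$.
\item For an approximation $W$, the codomain $W'$ of an epimorphism $e\colon W\to W'$ through which every $c_t$ factors, equipped with the image of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An interpretation of the colimit is a compatible family of interpretations. There is only one family, and it is compatible by \eqref{eq:natural}.

(2) The map $W^+\to Y$ is given by $p$ on $W$, and by $b$ on the cell of $(j,a,b)$. An interpretation must be $c_t$ on $W$ and $\phi^t_j(c_ta,v_tb)$ on that cell. These maps do define an interpretation.

(3) This is immediate.

(4) Since $p$ is among the $c_t$, it factors through $e$, and so $W'$ is a partial algebra. As $e$ is epic, a map $c'$ is an interpretation of $W'$ just when $c'e$ is an interpretation of $W$, and $c'e$ determines $c'$.
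\end{proof}

\subsection{Reduced approximations}

We call an approximation $W$ \emph{reduced} if every $E$-map out of $W$ through which all the $c_t$ factor is invertible. The next lemma is our substitute for the lemma of Koubek and Reiterman.

\begin{lemma}\label{lem:reduce}
\leavevmode
\begin{enumerate}
\item Each approximation $W$ has a canonical morphism $\bar e\colon W\to\overline W$ to a reduced approximation, and $\bar e\in E$.
\item Each morphism of approximations with reduced domain lies in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Q'\subseteq Q(W)$ consist of those maps through which all the $c_t$ factor. Let $\bar e\colon W\to\overline W$ be their coproduct in $W/\C$, which lies in $E$ by Lemma \ref{lem:closed}. Each $c_t$ factors uniquely through each member of $Q'$, and hence factors through $\bar e$. So $\overline W$ is an approximation by Lemma \ref{lem:ops}(4).

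Suppose that every $c_t^{\overline W}$ factors through an $E$-map $e\colon\overline W\to W'$. Then $e\bar e$ is isomorphic to a member of $Q'$, so there is a map $k$ with $ke\bar e=\bar e$. Thus $ke=1$, and the epimorphism $e$ is invertible.

(2) Factor the morphism $w\colon W\to W'$ as $me$, with $e\in E$ and $m\in M$. By \eqref{eq:natural} we have $c_t^W=c_t^{W'}me$ for all $t$. Hence $e$ is invertible.
\end{proof}

\subsection{The diagram of approximations}

Given an approximation $W$, we construct a morphism $\rho\colon W\to FW$ in four steps. In each step, $R$ denotes the current set of solutions.
\begin{enumerate}
\item[(i)] \emph{Attach.} Pass to $W^+$.
\item[(ii)] \emph{Derive.} For each $(j,a,b,d)\in R$ and each square $r\colon i\to j$, add the solution $(i,ar_0,br_1,dr_1)$. For each composable pair $i,j$ and all $(i,a,b\circ Uj,d)$ and $(j,d,b,d')$ in $R$, add the solution $(j\circ i,a,b,d')$. We call these solutions \emph{derived} from $R$.
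\item[(iii)] \emph{Identify.} Form the joint coequaliser of all pairs $d,d'$ such that $(j,a,b,d)$ and $(j,a,b,d')$ both lie in $R$.
\item[(iv)] \emph{Reduce.} Apply Lemma \ref{lem:reduce}(1).
\end{enumerate}
Each step yields an approximation. For (ii) this follows from Lemma \ref{lem:ops}(3), because every $\phi^t$ satisfies \eqref{eq:hor} and \eqref{eq:ver}. For (iii) it follows from Lemma \ref{lem:ops}(4), because $c_td=\phi_j^t(c_ta,v_tb)=c_td'$.

The maps $d,d'$ in (iii) satisfy $d\circ Uj=d'\circ Uj$, so coequalising them amounts to pushing out $\nabla Uj$ along $\langle d,d'\rangle$. Therefore:
\begin{equation}\label{eq:cells}
\parbox{0.8\textwidth}{$\rho$ is a pushout of a coproduct of maps $Uj$, followed by a pushout of a coproduct of maps $\nabla Uj$, followed by a map in $E$.}
\end{equation}

Now let $\kappa$ be a size. We define a $\kappa$-diagram of approximations by well-founded recursion:
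\begin{equation}\label{eq:chain}
V_n=\colim_{m<n}W_m,\qquad W_n=FV_n,\qquad w_{mn}=\big(W_m\to V_n\xrightarrow{\rho}W_n\big).
\end{equation}
Here the colimit is that of Lemma \ref{lem:ops}(1). The equations $w_{mn}w_{km}=w_{kn}$ hold because the maps $W_m\to V_n$ form a cocone. No distinction between zero, successors and limits is needed. We write $l_n$, $p_n$ and $R_n$ for the structure of $W_n$.

\begin{prop}\label{prop:chain}
Let $m<n$.
\begin{enumerate}
\item The image under $w_{mn}$ of any problem for $p_m$ has a solution in $R_n$.
\item The image of any solution derived from $R_m$ lies in $R_n$.
\item Any two members of $R_m$ solving the same problem have the same image.
\item The map $w_{mn}$ lies in $M$, and in every closed class $K$ containing $E$ and all the $Uj$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $W_m\to V_n$ is a morphism of partial algebras, the first three claims follow from steps (i), (ii) and (iii) applied to $V_n$. As $W_m$ is reduced, we have $w_{mn}\in M$ by Lemma \ref{lem:reduce}(2).

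By \eqref{eq:cells} and Lemma \ref{lem:closed}, each map $\rho$ lies in $K$. If $l_m\in K$ for all $m<n$, then $X\to V_n$ lies in $K$ by Lemma \ref{lem:closed}, and hence so does $l_n$. By induction every $l_n$ lies in $K$. Since $w_{mn}l_m=l_n$, the last part of Lemma \ref{lem:closed} gives $w_{mn}\in K$.
\end{proof}

\section{Cofibrant generation by a small double category of morphisms}\label{sect:double}

\subsection{Existence of the free algebra}

Let $W_\infty$ be the colimit of the $\kappa$-diagram \eqref{eq:chain}. It is an approximation, with structure $l_\infty$, $p_\infty$ and $R_\infty$. As $\kappa$ is directed, this colimit is the same whether formed in $X/\C$ or in $\C$. We call a vertical arrow $j$ \emph{tame} if $\C(\dom Uj,-)$ preserves it.

\begin{prop}\label{prop:free}{\rm(Constructive)}
Suppose that for every square $i\to j$ of $\J$, either $Ui$ is invertible or $j$ is tame. Then $p_\infty\colon W_\infty\to Y$ underlies the free algebra on $f$.
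\end{prop}
\begin{proof}
Taking identity squares, we see that for each $j$ either $Uj$ is invertible or $j$ is tame.

\emph{(1) The lifting operation.} Let $(j,a,b)$ be a problem for $p_\infty$. If $Uj$ is invertible, it has exactly one solution. Suppose that $j$ is tame. Then $a$ factors through some $W_m$, giving a problem for $p_m$. By Proposition \ref{prop:chain}(1), the problem $(j,a,b)$ has a solution in $R_\infty$.

It has only one solution in $R_\infty$. Indeed, any two come from members $(j,a',b,d')$ and $(j,a'',b,d'')$ of a common $R_m$. The maps $a'$ and $a''$ agree in $W_\infty$, so by tameness we may increase $m$ and assume that $a'=a''$. Now Proposition \ref{prop:chain}(3) applies.

We define $\phi_j(a,b)$ to be the unique solution if $Uj$ is invertible, and the unique solution in $R_\infty$ if $j$ is tame. The two prescriptions agree when both apply. In either case,
\begin{equation}\label{eq:graph}
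(j,a,b,d)\in R_\infty\quad\text{implies}\quad d=\phi_j(a,b).
\end{equation}

\emph{(2) The horizontal condition.} Let $r\colon i\to j$ be a square. The two sides of \eqref{eq:hor} solve the same problem against $i$, so they agree if $Ui$ is invertible. If $j$ is tame, then $(j,a,b,\phi_j(a,b))$ comes from some $R_m$. By Proposition \ref{prop:chain}(2), the solution $(i,ar_0,br_1,\phi_j(a,b)r_1)$ lies in $R_\infty$, and \eqref{eq:graph} gives \eqref{eq:hor}.

\emph{(3) The vertical condition.} Let $(j\circ i,a,b)$ be a problem. If $Ui$ and $Uj$ are both invertible, then it has only one solution and \eqref{eq:ver} holds. If $Ui$ is invertible and $j$ is tame, then $i$ is tame, since $\dom Ui\cong\dom Uj$. So it remains to treat the case that $i$ is tame.

Then $a$ factors through some $W_m$. Applying Proposition \ref{prop:chain}(1) twice, we find a stage $n$ and solutions $(i,a',b\circ Uj,d)$ and $(j,d,b,d')$ in $R_n$, where $a'$ represents $a$. The solution $(j\circ i,a',b,d')$ is derived from these. So the images of all three lie in $R_\infty$, and \eqref{eq:graph} gives \eqref{eq:ver}.

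\emph{(4) The universal property.} The algebra $(p_\infty,\phi)$ and the square $(l_\infty,1_Y)$ form an object of $\A$. A morphism from it to $t$ has the form $(c,v_t)$, and $c$ is an interpretation by \eqref{eq:graph}. Hence $c=c_t$. Conversely, $(c_t,v_t)$ preserves $\phi_j$: this holds by \eqref{eq:interp} if $j$ is tame, and trivially if $Uj$ is invertible.
\end{proof}

\subsection{The small object argument}

We can now state the main result.

\begin{thm}\label{thm:main}{\rm(Constructive)}
Let $\C$ be a cocomplete locally small category with a co-well-powered factorisation system $(E,M)$, and let $U\colon\J\to\Sq(\C)$ be a double functor with $\J$ small. Let $K$ be a closed class containing $E$ and all the maps $Uj$. Suppose that there is a size $\kappa$ such that, for every square $i\to j$ of $\J$,
\begin{center}
either $Ui$ is invertible, or the domain of $Uj$ is $(\kappa,K\cap M)$-small.
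\end{center}
Then the awfs cofibrantly generated by $\J$ exists, and it factors $f$ through the colimit of the $\kappa$-diagram \eqref{eq:chain}.
\end{thm}
\begin{proof}
By Proposition \ref{prop:chain}(4), the connecting maps of \eqref{eq:chain} lie in $K\cap M$. So Proposition \ref{prop:free} applies to every $f$. It provides a left adjoint to $V$, and we conclude by Theorem \ref{thm:criterion}.
\end{proof}

\begin{rem}
Take $K$ to be the class of all maps. For the system (isomorphisms, all maps), the theorem covers case (a) of the introduction, and for a proper system it covers case (b).

For a category of morphisms, the vertical identities receive squares only from other identities. The hypothesis therefore holds as soon as the domains of the generators are small, with no condition on the codomains. For double categories, the reference to squares accounts for the fact that a square from $j\colon A\to B$ to the vertical identity on $B$ imposes an equation on maps out of $UB$.
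\end{rem}

When $\kappa$ is an ordinal, the construction can also be described in terms of cell complexes.

\begin{corr}\label{cor:cells}
Let $I$ be the set of all maps $Uj$ and $\nabla Uj$. Suppose that for every square $i\to j$ with $Ui$ not invertible, the domain of $Uj$ is small relative to relative $I$-cell complexes. Then the awfs cofibrantly generated by $\J$ exists.
\end{corr}
\begin{proof}
Let $E$ consist of the isomorphisms, and let $\kappa$ be a limit ordinal of sufficiently large cofinality. In \eqref{eq:chain} we have $V_{n+1}\cong W_n$. So $(V_n)_{n<\kappa}$ is a continuous chain, with successor maps $\rho$, in which $(W_n)_{n<\kappa}$ is cofinal. By \eqref{eq:cells}, these successor maps are relative $I$-cell complexes. Hence Proposition \ref{prop:free} applies.
\end{proof}

\subsection{A converse}

The recursion \eqref{eq:chain} may be continued through all the ordinals. We say that it \emph{stabilises} if there is an $n_0$ such that $w_{n_0n}$ is invertible for all $n>n_0$. The following theorem has no smallness hypothesis.

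\begin{thm}\label{thm:converse}
Let $\C$ be a cocomplete locally small category with a proper co-well-powered factorisation system, and let $U\colon\J\to\Sq(\C)$ be a double functor with $\J$ small. The following are equivalent.
\begin{enumerate}
\item The awfs cofibrantly generated by $\J$ exists.
\item For each $f$, the category $f\downarrow V$ has a weakly initial set of objects.
\item For each $f$, the chain \eqref{eq:chain} stabilises.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). If the chain stabilises at $n_0$, then every functor preserves its colimit up to a limit ordinal $\kappa>n_0$. So (3) implies (1) by Proposition \ref{prop:free}.

Assume (2), and let $S$ be a weakly initial set in $\A$. Since $M$ consists of monomorphisms, $E$ contains all regular epimorphisms. We claim that the maps $c_t\colon W_n\to Z_t$ with $t\in S$ are jointly monic. Suppose that they all agree on a parallel pair $x,y$. By \eqref{eq:natural}, so does $c_t$ for every $t\in\A$. So every $c_t$ factors through the coequaliser of $x$ and $y$, which is therefore invertible, as $W_n$ is reduced. Thus $x=y$.

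For each object $A$ of $\J$ we thus obtain injections
\[
\C(UA,W_n)\longrightarrow\prod_{t\in S}\C(UA,Z_t)
\]
which commute with the connecting maps. Their images form an increasing sequence of subsets of a fixed set, and so are eventually constant. As $\J$ is small, there is an $n_0$ such that $\C(UA,w_{n_0n})$ is bijective for all $A$ and all $n>n_0$.

We prove by induction on $n>n_0$ that $w_{n_0n}$ is invertible. By the inductive hypothesis, $W_{n_0}\to V_n$ is invertible. Hence $\rho\colon V_n\to W_n$ lies in $M$, and each $\C(UA,\rho)$ is bijective. Write $\rho=qk$, where $k\colon V_n\to V_n^+$ is step (i). The map $q$ is a regular epimorphism followed by an $E$-map, so it lies in $E$.

Let $d$ be the cell of $V_n^+$ attached for a problem $(j,a,b)$. There is a unique map $\bar d$ into $V_n$ with $\rho\bar d=qd$. Then $\rho\bar d\circ Uj=qka=\rho a$, and so $\bar d\circ Uj=a$. The maps $\bar d$ therefore define a retraction $s$ of $k$, and $\rho s=q$. As a split epimorphism, $s$ lies in $E$. By Lemma \ref{lem:closed} so does $\rho$. Thus $\rho\in E\cap M$ is invertible.
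\end{proof}

\subsection{Constructive aspects}

We have not proved the lemma of Koubek and Reiterman constructively; Theorem \ref{thm:main} simply does not need it. Full Separation is used to form the set $Q'$ in Lemma \ref{lem:reduce}. When $E$ consists of the isomorphisms, step (iv) can be omitted.

The motivating example for case (b) is the category of topological spaces, which can now be treated constructively. Recall that WISC asserts that each set $A$ has a set of surjections $e\colon A'\to A$ such that, for every surjection $q$ onto $A$, one of these $e$ factors through $q$.

\begin{corr}{\rm(Constructive)}
Assuming WISC, every small double category of continuous maps cofibrantly generates an awfs on the category of topological spaces.
\end{corr}
\begin{proof}
The surjections and the subspace embeddings form a co-well-powered factorisation system $(E,M)$. By Theorem \ref{thm:main}, it suffices to find a size $\kappa$ for which every space $UA$ is $(\kappa,M)$-small.

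By WISC and Collection, there is a set of surjections which contains a family as in WISC for the set of points of each $UA$. As in \cite{PS}, let $\kappa$ be the set of well-founded trees in which each node branches over $\varnothing$, over $\{0,1\}$, or over the domain $A'$ of one of these surjections. Put $m<n$ if $m$ is a proper subtree of $n$. Then $\kappa$ is a size, and every function $A'\to\kappa$ has an upper bound.

Let $(W_n)$ be a $\kappa$-diagram of embeddings, with colimit $W$. The coprojections $W_n\to W$ are injective, and we claim that they are embeddings. Given an open $O\subseteq W_n$ and $m>n$, let $O_m$ be the largest open of $W_m$ which restricts to $O$. For $m<m'$, the open $O_{m'}$ restricts to $O_m$, because $O_m$ extends to an open of $W_{m'}$. So the union of the $O_m$ is an open of $W$ which restricts to $O$.

Finally, let $a\colon UA\to W$ be continuous. The projection $\{(x,n)\mid a(x)\in W_n\}\to UA$ is surjective, so one of our surjections $A'\to UA$ factors through it. Let $n$ bound the resulting function $A'\to\kappa$. Then $a$ takes values in the subspace $W_n$, and so factors uniquely through it.
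\end{proof}

\section{Quillen's hypothesis}\label{sect:quillen}

\subsection{Cofibrant generation by a set of morphisms}

For a set of generators, the codiagonals in Corollary \ref{cor:cells} are unnecessary. Instead of identifying competing solutions as they arise, we choose among them at the end, and then correct for the choice by splitting an idempotent.

\begin{thm}\label{thm:sets}
Let $\C$ be a cocomplete locally small category, and let $I$ be a set of morphisms whose domains are small relative to relative $I$-cell complexes. Then the awfs cofibrantly generated by $I$ exists. Its factorisation of each map is a retract of Quillen's.
\end{thm}
\begin{proof}
Here an algebra is a map with an arbitrary choice of fillers against $I$, and we may ignore the vertical identities. Fix $f\colon X\to Y$. Put $Q_0=X$ and $Q_{n+1}=Q_n^+$, and take colimits at limit ordinals. This is Quillen's chain, and it consists of approximations by Lemma \ref{lem:ops}.

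Let $Q=Q_\alpha$ for a limit ordinal $\alpha$ of sufficiently large cofinality, with structure $l$, $p$ and $R$. Every problem for $p$ comes from an earlier stage, and so has a solution in $R$. Choosing one for each problem gives an algebra structure $\phi$ on $p$, and hence an object $t_0$ of $\A$. By \eqref{eq:interp}, each $c_t$ defines a morphism $(c_t,v_t)\colon t_0\to t$.

Put $e=c_{t_0}$, so that $(e,1_Y)$ is an endomorphism of $t_0$. By \eqref{eq:natural} we have $c_te=c_t$ for all $t$. In particular, $e$ is idempotent. Split it as $e=sr$, where $r\colon Q\to Q'$ and $rs=1$. Equip $Q'$ with
\[
l'=rl,\qquad p'=ps,\qquad\phi'_j(a,b)=r\,\phi_j(sa,b).
\]
Since $pe=p$, this defines an object $t_1$ of $\A$. Since $e$ preserves $\phi$, we have
\[
\phi'_j(ra,b)=r\phi_j(ea,b)=r\phi_j(a,b)\qquad\text{and}\qquad s\phi'_j(a,b)=e\phi_j(sa,b)=\phi_j(sa,b).
\]
As also $el=l$, the maps $r$ and $s$ define morphisms $t_0\to t_1$ and $t_1\to t_0$.

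Hence $(c_ts,v_t)$ is a morphism $t_1\to t$. If $(h,v_t)$ is any such morphism, then \eqref{eq:natural}, applied to $(hr,v_t)\colon t_0\to t$, gives $hre=c_t$. Therefore $h=hres=c_ts$. So $t_1$ is initial in $\A$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{Failure for a category of morphisms}

Let $\Sup$ be the category of complete lattices and join-preserving maps. It is cocomplete, the one-element lattice is a zero object, and the two-element lattice $D$ is free on one generator.

\begin{lemma}\label{lem:sup}
Consider pairs $(L,s)$, where $L$ is a complete lattice and $s\colon L\to L$ is a function. No such pair admits, to every other pair, a join-preserving map commuting with $s$.
\end{lemma}
\begin{proof}
In any pair, define $x_n=\bigvee_{m<n}s(x_m)$ for each ordinal $n$. The maps in question preserve these elements. For an ordinal $\delta$, take the lattice $[0,\delta]$ with $s(m)=\min(m+1,\delta)$. There $x_n=n$ for all $n\le\delta$. So in a pair as in the statement, the elements $x_n$ would be distinct for all ordinals $n$, which is impossible.
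\end{proof}

Let us call a map a \emph{cofibration} if it has the left lifting property with respect to every map that admits an algebra structure. Relative cell complexes on the generators are cofibrations. So the smallness condition in the next theorem is at least as strong as Quillen's hypothesis.

\begin{thm}\label{thm:counter1}
Let $\mathcal J$ be the category $\{i\to j\}$. There is a cocomplete locally small category $\C$, with a proper co-well-powered factorisation system, and a functor $U\colon\mathcal J\to\C^\two$ such that:
\begin{enumerate}
\item the domains and codomains of $Ui$ and $Uj$ are $(\alpha,N)$-small for every limit ordinal $\alpha$, where $N$ is the class of cofibrations;
\item $\mathcal J$ does not cofibrantly generate an awfs.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\C$ be the category of set-indexed families $(X_k)$ of complete lattices. A morphism $X\to X'$ consists of a function $h$ between the index sets and join-preserving maps $X_k\to X'_{h(k)}$. To form a colimit, take the colimit of the index sets, and over each index take the colimit in $\Sup$ of the lattices lying over it. The maps which are injective on indices and on each lattice form the right class of a proper co-well-powered factorisation system. Its left class consists of the maps which are surjective on indices and whose images generate each lattice.

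The empty family $\varnothing$ is initial. The family $1$ consisting of one trivial lattice is terminal, and $\C(1,X)$ is the set of indices of $X$. Let $A$ be the family consisting of one copy of $D$. Then $\C(A,X)$ is the disjoint union of the $X_k$, whose members we call the elements of $X$. Let $U$ pick out the square
\[
\xymatrix{\varnothing\ar[r]\ar[d]_{Ui}&A\ar[d]^{Uj=\mathrm{in}_1}\\ 1\ar[r]&A+A}
\]
whose bottom map names the second index.

An algebra structure on $g\colon X\to Y$ then consists of two things. First, for each index $k$ of $Y$, we have an index $\phi_i(k)$ of $X$ lying over it. Second, for each element $x$ of $X$ and each $y\in Y_k$, we have an element $\phi_j(x,y)\in X_{\phi_i(k)}$ lying over $y$.

(1) A map with a section $\sigma$ has the algebra structure $\phi_i(k)=\sigma k$ and $\phi_j(x,y)=\sigma y$. So a cofibration $m\colon X\to Y$ lifts against $\langle m,1\rangle\colon X+Y\to Y$. This gives a map $n\colon Y\to X+Y$ with $nm=\mathrm{in}_1$ and $\langle m,1\rangle n=1$. It follows that $m$ is injective on indices and bijective on each lattice. The colimit of a chain of such maps is its union. It is preserved by the functors represented by $\varnothing$, $1$, $A$ and $A+A$.

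(2) If the awfs existed, there would be a free algebra $X\to1$ on the map $\varnothing\to1$. Its structure consists of an index $k$ and a function from the elements of $X$ to $X_k$, which restricts to a function $s\colon X_k\to X_k$. Every pair $(L,s')$ as in Lemma \ref{lem:sup} is an algebra over $1$ with a single index. The algebra morphism from $X$ to it restricts to a map of pairs $(X_k,s)\to(L,s')$. This contradicts the lemma.
\end{proof}

\begin{rem}
These examples also show that our hypotheses are strictly weaker than those of \cite[Theorem 18]{BBS}. The \emph{set} $\{Ui,Uj\}$ above generates an awfs by Theorem \ref{thm:sets}. It satisfies neither (a) nor (b), for otherwise $\mathcal J$ would too.

Similarly, the map $0\to D$ in $\Sup$ generates an awfs by Theorem \ref{thm:main}, since its domain is initial. The coprojection $D\to D+D$ does not, since its algebras over the terminal object are the pairs of Lemma \ref{lem:sup}. So $D$ is not small in the sense of (a) or (b), as otherwise $D+D$ would be too. Both maps generate the weak factorisation system whose right class consists of the surjections. Thus the hypothesis of Theorem \ref{thm:sets} cannot be weakened to the mere existence of the weak factorisation system.
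\end{rem}

\subsection{Failure without co-well-poweredness}

\begin{thm}\label{thm:counter2}
There is a cocomplete locally small category with an orthogonal factorisation system $(E,M)$, in which $E$ consists of epimorphisms and $M$ of monomorphisms, and a map $j\colon A\to B$ such that:
\begin{enumerate}
\item $A$ and $B$ are $(\alpha,M)$-small for every limit ordinal $\alpha$;
\item $\{j\}$ does not cofibrantly generate an awfs.
\end{enumerate}
\end{thm}
\begin{proof}
A \emph{pre-object} consists of a set $X$, a subset $P\subseteq X$, and a sequence $(x_n)$ in $X$ indexed by an initial segment of the ordinals. We require every term which is followed by another to lie in $P$. If the sequence is \emph{total}, that is, indexed by all ordinals, we require it to be eventually constant, so that it can be coded by a set. A morphism is a function which preserves $P$ and sends each term $x_n$ to the term $x'_n$, which must then be defined.

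Pre-objects have small colimits. Take the colimit of the underlying sets, identify for each $n$ the images of all the $n$-th terms, and let $P$ be the union of the images of the subsets.

Let $\C$ be the full subcategory of pre-objects whose sequence either is total or has a last term outside $P$. In any other pre-object, the sequence is indexed by an ordinal $h$ and lies in $P$. Adjoining a new point $x_h\notin P$ then gives a reflection into $\C$. So $\C$ is cocomplete.

Let $M$ consist of the injective morphisms which reflect $P$. Let $E$ consist of the morphisms $X\to X'$ for which every point of $X'$ lies in the image or is a term of the sequence. Then $M$-maps are monic and $E$-maps are epic. Every morphism factors as an $E$-map followed by an $M$-map, through the union of its image and the terms of its codomain. An $M$-map does not change the length of the sequence, so its image contains every term. Hence, in a square from an $E$-map to an $M$-map $m$, the bottom map lands in the image of $m$, and this gives the unique diagonal. So $(E,M)$ is an orthogonal factorisation system.

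Let $A$ and $B$ both have underlying set $\{x_0,a\}$ and one-term sequence $(x_0)$, with $P=\varnothing$ for $A$ and $P=\{a\}$ for $B$. Let $j$ be the identity function. Then $\C(A,X)\cong X$ and $\C(B,X)\cong P$. The colimit of a chain of $M$-maps is its union, with the same sequence. This proves (1).

The terminal object is a point in $P$, with the constant total sequence. A map $X\to1$ admits an algebra structure just when $P=X$, and the sequence of $X$ is then total. For each ordinal $\delta$ there is such an algebra on $[0,\delta]$, with $x_n=\min(n,\delta)$. The free algebra on the map from the initial object to $1$ would map to all of these. Its terms would therefore be distinct for all ordinals $n$, which is impossible. This proves (2).
\end{proof}

\end{document}
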